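\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A counterexample to the Hodge theorem on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hodge theorem for Gigli's Hodge Laplacian on $\RCD$ spaces fails in every degree $k\geq 3$. Every closed manifold of dimension $2m\geq 6$ has a noncollapsed $\RCD$ metric, smooth off finitely many points, whose $m$-th de Rham cohomology is the usual one and which has no nonzero harmonic $m$-form. There are also counterexamples among Alexandrov spaces.
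\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold, a form $\varphi$ such that $\varphi$, $d\varphi$ and $\delta\varphi$ are square integrable can be approximated by smooth forms, with convergence of all three. This is why the Hodge Laplacian has only one natural domain, and why its kernel is the de Rham cohomology.

N. Gigli \cite{g} developed a calculus of differential forms on $\RCD$ spaces, the metric measure spaces that generalize manifolds with Ricci curvature bounded below. Smooth forms are replaced by test forms. De Rham cohomology is defined by closing the test forms with respect to $d$. The Hodge Laplacian is defined by closing them with respect to $d$ and $\delta$ together. The Hodge theorem of \cite[Theorem 3.5.15]{g} asserts that the kernel of this Laplacian is isomorphic to the cohomology, in every degree.

The Hilbert complex defined by $d$ has a Laplacian of its own, whose form domain contains that of Gigli's. On Alexandrov spaces, L. Tadman \cite{t} recently proved, building on work of J. Lott \cite{l}, that this second Laplacian has discrete spectrum and that its kernel is intersection homology. He points out \cite[Remark 2.4]{t} that the equality of the two form domains is not automatic, and he leaves it undecided.

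We show that the domains differ, and that even the kernels do. The Hodge theorem therefore holds for the second Laplacian but not for Gigli's. Our main result (Theorem \ref{thm_main}) is that \emph{every closed manifold of dimension $2m\geq 6$ carries a noncollapsed $\RCD$ metric with the usual $m$-th de Rham cohomology and with no nonzero harmonic $m$-form in the sense of Gigli}. We also give counterexamples among Alexandrov spaces of nonnegative curvature, in dimension $n$ and degree $k$ whenever $3\leq k\leq n-2$ (Corollary \ref{cor_degrees}). In degrees $0$ and $1$ the two domains always agree. We do not settle the case of degree $2$.

The analytic mechanism is classical. J. Cheeger \cite{c1,c2} found that the Hodge Laplacian of a cone has several closed extensions if the link has middle cohomology or small eigenvalues near the middle degree; see also J. Br\"uning and M. Lesch \cite{bl}. The Alexandrov examples are a direct application of the first possibility. They are not manifolds.

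To get manifolds we need the second possibility, and two difficulties arise. First, the link must be a sphere having both a small eigenvalue and large Ricci curvature. We construct one. Its shape is that of the Einstein metrics of C. B\"ohm \cite{b}, which are close to the suspension of a product of spheres. Second, a small eigenvalue only allows harmonic forms to be singular, and we must show that all of them are. For this we join the cone to Euclidean space by a metric for which a constant form stays exactly harmonic. Designing a metric to make a given form harmonic is an idea of E. Calabi \cite{ca}. Small copies of this model can then be inserted in any manifold.

\subsection*{Content of the paper}
Section \ref{sect_def} recalls the definitions and treats the degrees $0$ and $1$. Section \ref{sect_conical} describes the two domains on spaces with conical singularities. The link is constructed in Section \ref{sect_link} and the local model in Section \ref{sect_local}. The counterexamples are in Section \ref{sect_main}. Two standard facts on closed forms are proved in an appendix.

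\subsection*{Some notations and conventions}
Forms are real. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\Omega^k_c(U)$ for the smooth compactly supported $k$-forms on a manifold $U$. The round metric of the unit sphere $S^p$ is $g_p$. We often use that, in dimension $2m$, the Hodge star and the $L^2$ norm of $m$-forms depend only on the conformal class of the metric.

\section{Harmonic forms on RCD spaces}\label{sect_def}

We follow \cite[Section 3.5]{g} and \cite[Section 2.1]{t}. Let $X$ be a compact $\RCD(K,N)$ space with $N<\infty$.

A {\bf test function} is a Lipschitz function $f$ in the domain of the Laplacian with $\Delta f\in W^{1,2}(X)$. A {\bf test $k$-form} is a finite sum of forms $f_0\,df_1\wedge\dots\wedge df_k$, where the $f_i$ are test functions. Test forms are bounded.

\begin{dfn}
The space $H^k_d(X)$ is the closure of the test $k$-forms for the norm $\|\varphi\|+\|d\varphi\|$. The {\bf codifferential} $\delta$ is the adjoint of $d:H^{k-1}_d(X)\to L^2$, and its domain is denoted $D^k(\delta)$. This domain contains the test $k$-forms \cite{g}. The space $H^k_H(X)$ is the closure of the test $k$-forms for the norm
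\begin{equation}\label{eq_norm}
\|\varphi\|+\|d\varphi\|+\|\delta\varphi\|.
\end{equation}
\end{dfn}

In \cite{g,t} these closures are written $H^{1,2}_d(\Lambda^kT^*X)$ and $H^{1,2}_H(\Lambda^kT^*X)$. Clearly
\begin{equation}\label{eq_incl}
H^k_H(X)\subset H^k_d(X)\cap D^k(\delta).
\end{equation}
The quadratic form $\|d\varphi\|^2+\|\delta\varphi\|^2$ defines {\bf Gigli's Hodge Laplacian} on the smaller space, and the Laplacian of the Hilbert complex on the larger one.

\begin{dfn}
The kernels of these two operators are
\begin{align*}
\Harm^k(X)&=\{\varphi\in H^k_H(X): d\varphi=0,\ \delta\varphi=0\},\\
\HH^k(X)&=\{\varphi\in H^k_d(X)\cap D^k(\delta): d\varphi=0,\ \delta\varphi=0\}.
\end{align*}
The {\bf de Rham cohomology} $H^k_{dR}(X)$ is the quotient of the closed forms of $H^k_d(X)$ by the $L^2$ closure of $dH^{k-1}_d(X)$.
\end{dfn}

Orthogonal projection identifies $H^k_{dR}(X)$ with $\HH^k(X)$. So the natural map $\Harm^k(X)\to H^k_{dR}(X)$ is an isomorphism if and only if $\Harm^k(X)=\HH^k(X)$. When this is the case we say that the {\bf Hodge theorem holds in degree $k$}.

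\subsection{Degrees zero and one.}
We include the following standard argument to show where the statement is correct.

\begin{pro}\label{pro_low}
For $k\leq 1$, the inclusion \eqref{eq_incl} is an equality.
\end{pro}

\begin{proof}
There is nothing to prove for $k=0$. If $f$ is in the domain of the Laplacian, the heat flow gives test functions converging to $f$ in the graph norm. Hence $df\in H^1_H(X)$.

Let $\Pi$ be the orthogonal projection onto the differentials of $W^{1,2}$ functions, a closed subspace by the Poincar\'e inequality. If $\varphi\in D^1(\delta)$, then $(1-\Pi)\varphi$ is coclosed and $\Pi\varphi=df$ with $\Delta f=-\delta\varphi\in L^2$. So $\Pi\varphi\in H^1_H(X)$.

Suppose also that $\varphi\in H^1_d(X)$, and take test forms $\varphi_j$ converging to $\varphi$ in this space. The forms $(1-\Pi)\varphi_j$ lie in $H^1_H(X)$, are coclosed, and have differential $d\varphi_j$. They converge to $(1-\Pi)\varphi$ for the norm \eqref{eq_norm}. Thus $\varphi\in H^1_H(X)$.
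\end{proof}

\section{Conical spaces}\label{sect_conical}

\begin{dfn}
A {\bf conical space} is a compact metric space $X$ obtained by completing a connected Riemannian manifold $X_{reg}$, of dimension $n\geq 3$, with finitely many points. Near each of these points we require the metric to be $dr^2+r^2g_L$ or $dr^2+\sin^2r\,g_L$, for some closed connected Riemannian manifold $(L,g_L)$. We also require the Ricci curvature of $X_{reg}$ to be bounded below. The measure is the Riemannian volume.
\end{dfn}

We shall also consider products $Y=X\times T$, where $T$ is a flat torus, possibly a point. We put $Y_{reg}=X_{reg}\times T$.

By the main theorem of \cite{bkmr}, a compact stratified space of dimension $n$ with an iterated edge metric is an $\RCD(K,n)$ space if $\Ric\geq K$ on its regular part and the cone angles along its strata of codimension two are at most $2\pi$. Our spaces have no such strata, so they are $\RCD$ spaces. They are noncollapsed, which means that the measure is the Hausdorff measure of the top dimension.

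The calculus of \cite{g} is local and $Y_{reg}$ has full measure. The $L^2$ forms on $Y$ are therefore the usual $L^2$ forms on $Y_{reg}$.

\subsection{The two domains.}

\begin{lem}\label{lem_domains}
The space $\Omega^k_c(Y_{reg})$ is dense in $H^k_d(Y)$ and in $H^k_H(Y)$, for their respective norms. An $L^2$ form lies in $D^k(\delta)$ if and only if its codifferential on $Y_{reg}$, in the sense of distributions, is in $L^2$.
\end{lem}

\begin{proof}
Smooth functions with compact support in $Y_{reg}$ are test functions. By a partition of unity, the elements of $\Omega^k_c(Y_{reg})$ are test forms. It follows that $d$ and $\delta$ agree on $Y_{reg}$ with the distributional operators.

Let $\chi_\ep$ vanish at distance less than $\ep$ from the singular set, equal $1$ at distance more than $2\ep$, and satisfy $|d\chi_\ep|\leq C/\ep$. The singular set has codimension at least $3$, so $\|d\chi_\ep\|^2=O(\ep)$. A test form $\varphi$ is bounded, hence $\chi_\ep\varphi\to\varphi$ for the norm \eqref{eq_norm}. By ellipticity of $d+\delta$, the form $\chi_\ep\varphi$ is of class $W^{1,2}$ on $Y_{reg}$, and it can be mollified. This proves both density statements. The description of $D^k(\delta)$ follows by taking adjoints.
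\end{proof}

\subsection{Products with tori.}

\begin{lem}\label{lem_product}
If the Hodge theorem fails in degree $k$ on a conical space $X$, it fails on $X\times T$ in the degrees $k,\dots,k+\dim T$.
\end{lem}

\begin{proof}
Let $\tau$ be a parallel $j$-form on $T$ with $\|\tau\|=1$. The map $I(\varphi)=\varphi\wedge\tau$ is an isometric embedding of $L^2$ spaces. It preserves smooth compactly supported forms and commutes with $d$ and $\delta$ on them. Its adjoint $I^*$ has the same two properties. By Lemma \ref{lem_domains}, $I$ maps $\HH^k(X)$ into $\HH^{k+j}(X\times T)$, and $I^*$ maps $\Harm^{k+j}(X\times T)$ into $\Harm^k(X)$. Since $I^*I$ is the identity, the result follows.
\end{proof}

\section{Two preliminary lemmas}\label{sect_link}

Fix $m\geq 3$ and put $p=m-1$. We consider metrics on $L=S^{2m-1}$ of the form
\begin{equation}\label{eq_warped}
g_L=dt^2+A(t)^2g_p+B(t)^2g_p\qquad\mbox{on }(0,\ell)\times S^p\times S^p,
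\end{equation}
where the first sphere collapses at $t=0$ and the second at $t=\ell$. We denote by $\omega_1$ and $\omega_2$ the volume forms of the two unit spheres, and we set $w=(B/A)^p$. The eigenvalues of the Ricci tensor of \eqref{eq_warped} are
\begin{equation}\label{eq_ricci}
-p\Big(\frac{\ddot A}{A}+\frac{\ddot B}{B}\Big),\qquad
-\frac{\ddot A}{A}+(p-1)\frac{1-\dot A^2}{A^2}-p\,\frac{\dot A\dot B}{AB},
\end{equation}
and the second expression with $A$ and $B$ exchanged. A dot denotes $d/dt$.

\subsection{A long thin sphere.}

\begin{lem}\label{lem_link}
There is a smooth metric $g_L$ of the form \eqref{eq_warped} with $\Ric\geq 2p\,g_L$, and a Lipschitz function $F$ on $[0,\ell]$, zero near $0$ and constant near $\ell$, such that
$$\int_0^\ell w\dot F^2\,dt<\int_0^\ell wF^2\,dt.$$
\end{lem}

\begin{proof}
{\it The warping functions.} Choose a smooth function $c:\R\to[0,1]$ with $c(\pi-\theta)=c(\theta)$, equal to $1$ for $\theta\leq\pi/16$ and to $0$ on $[\pi/8,7\pi/8]$. Let $\theta(u)$ solve $\theta'=1+c(\theta)^2$ with $\theta(0)=0$, and let $U$ be given by $\theta(U)=\pi$. Define positive functions $a$ and $b$ on $(0,U)$ by
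$$\frac{a'}{a}=\frac{\cos\theta+c(\theta)}{\sin\theta},\qquad
\frac{b'}{b}=\frac{\cos\theta-c(\theta)}{\sin\theta},\qquad a(U/2)=b(U/2)=1.$$
Then $b(u)=a(U-u)$, and
\begin{equation}\label{eq_sum}
\frac{a''}{a}+\frac{b''}{b}=2\,\frac{-\theta'+\cos^2\theta+c(\theta)^2}{\sin^2\theta}=-2.
\end{equation}
For $u\leq u_0:=\pi/32$ we have $\theta=2u$, so that $a=C_1\sin u$ and $b=C_2\cos u$ with positive constants $C_1,C_2$. On the interval $J$ where $\pi/8\leq\theta\leq7\pi/8$ we have $a=b$. This interval has length $3\pi/4$ and lies in $[u_0,U-u_0]$.

{\it Closing the ends.} Let $\ep>0$ satisfy $\ep C_1<1$ and $\ep C_2<1$. Choose a smooth positive function $\nu$ on $[0,U]$ with $\nu(U-u)=\nu(u)$ such that
$$\nu=\ep C_1\mbox{ near }0,\qquad \nu=1\mbox{ on }[u_0,U-u_0],\qquad 0\leq u\nu'\leq\nu/2\mbox{ on }(0,u_0].$$
This is possible because the last condition only bounds the slope of $\log\nu$ as a function of $\log u$, which ranges over a half-line. Put
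$$g=\nu^2du^2+\ep^2a^2g_p+\ep^2b^2g_p.$$
This has the form \eqref{eq_warped}, with $dt=\nu\,du$, $A=\ep a$ and $B=\ep b$. Near $t=0$ we have $A=\ep C_1\sin(t/\ep C_1)$ and $B=\ep C_2\cos(t/\ep C_1)$. The other end is symmetric. So $g$ is a smooth metric on $S^{2m-1}$.

{\it Curvature.} We claim that $\Ric\geq p\,g$ for small $\ep$. On $[u_0,U-u_0]$, the first quantity of \eqref{eq_ricci} equals $2p$ by \eqref{eq_sum}. The other two are at least $(p-1)\ep^{-2}\min(a^{-2},b^{-2})-C$, with $C$ independent of $\ep$. As $p\geq2$, they exceed $p$ when $\ep$ is small.

On $(0,u_0]$ we have
$$-\frac{\ddot A}{A}=\frac1{\nu^2}+\frac{\nu'\cot u}{\nu^3},\qquad
-\frac{\ddot B}{B}=\frac1{\nu^2}-\frac{\nu'\tan u}{\nu^3},\qquad
-\frac{\dot A\dot B}{AB}=\frac1{\nu^2}.$$
The first two are nonnegative, because $\nu'\geq0$ and $\nu'\tan u\leq 2u\nu'\leq\nu$. Their sum is at least $2/\nu^2$. Moreover $|\dot A|\leq\ep C_1/\nu\leq1$. Since $\nu(u)\geq(u/u_0)^{1/2}\geq u$, we also have $|\dot B|\leq\sin u/\nu\leq1$. All three eigenvalues are thus at least $p/\nu^2\geq p$. The same holds at the other end, and the claim is proved.

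{\it The function $F$.} Write $J=[u_1,u_1+3\pi/4]$. Let $F$ be $0$ before $J$, $\sin(\frac23(u-u_1))$ on $J$, and $1$ after $J$. As $w=\nu=1$ on $J$,
$$\int w\dot F^2dt=\frac49\int_JF^2dt\leq\frac49\int wF^2dt.$$
Finally take $g_L=g/2$. Then $\Ric\geq2p\,g_L$, and the constant $4/9$ becomes $8/9$.
\end{proof}

From now on $g_L$ is this metric, written as in \eqref{eq_warped}.

\subsection{The small eigenvalue.}

\begin{lem}\label{lem_eigen}
There are $\lambda\in(0,1)$ and functions $f_1,f_2$ on $[0,\ell]$ such that $f_1\omega_1$ and $f_2\omega_2$ are smooth forms on $L$ and
\begin{equation}\label{eq_ode}
\dot f_1=\lambda f_2/w,\qquad \dot f_2=-\lambda wf_1.
\end{equation}
The function $f_1$ is positive on $(0,\ell]$, and near $0$ it is $t^m$ times a positive smooth even function of $t$. The function $f_2$ is positive on $[0,\ell)$, and near $\ell$ it is $(\ell-t)^m$ times a positive smooth even function of $\ell-t$.
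\end{lem}

\begin{proof}
The group $\Gamma=SO(m)\times O(m)$ acts isometrically on $L$. Its invariant $p$-forms are those of the form $f(t)\omega_1$. They are coclosed, since $*(f\omega_1)=\pm wf\,dt\wedge\omega_2$. Their Rayleigh quotient for the Hodge Laplacian is $\int w\dot f^2/\int wf^2$.

Let $\lambda^2$ be the lowest eigenvalue on invariant $p$-forms, with smooth eigenform $f_1\omega_1$. Smoothness forces $f_1(0)=0$, so $f_1$ is not constant and we may take $\lambda>0$. The Lipschitz form $F\omega_1$ of Lemma \ref{lem_link} shows that $\lambda<1$. The form $|f_1|\omega_1$ is also a minimizer, so we may assume $f_1\geq0$. The eigenvalue equation is $\frac{d}{dt}(w\dot f_1)=-\lambda^2wf_1$. By uniqueness for this equation, $f_1>0$ on $(0,\ell)$.

Put $f_2=w\dot f_1/\lambda$. Then \eqref{eq_ode} holds, and $f_2\omega_2=\pm\lambda^{-1}*d(f_1\omega_1)$ is smooth on $L$. Hence $f_2(\ell)=0$. As $f_2$ is strictly decreasing, it is positive on $[0,\ell)$. Then $f_1$ is increasing, so it is positive on $(0,\ell]$.

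Near $t=0$ the form $\omega_2$ is smooth and nowhere zero, so $f_2$ is a smooth even function of $t$. The functions $A/t$ and $B$ are smooth, even and positive there. Integrating $\dot f_1=\lambda f_2(A/B)^p$ from $0$ gives the stated form of $f_1$. The argument for $f_2$ near $\ell$ is the same.
\end{proof}

\section{Local computations}\label{sect_local}

Let $\mathcal C=\R\times L$ with the metric $e^{2s}(ds^2+g_L)$. This is the cone over $L$ with its vertex removed, and $r=e^s$ is the distance to the vertex. Since $\Ric(g_L)\geq(2m-2)g_L$, the cone has nonnegative Ricci curvature. We orient it so that
\begin{equation}\label{eq_star}
*(ds\wedge\omega_1)=w\,dt\wedge\omega_2,\qquad *(dt\wedge\omega_1)=-w\,ds\wedge\omega_2.
\end{equation}
From \eqref{eq_ode} and \eqref{eq_star} we get
\begin{equation}\label{eq_pm}
*\,d(e^{\lambda s}f_1\omega_1)=-d(e^{\lambda s}f_2\omega_2),\qquad
*\,d(e^{-\lambda s}f_1\omega_1)=d(e^{-\lambda s}f_2\omega_2).
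\end{equation}
In particular the smooth $m$-form
$$\eta=d(e^{\lambda s}f_1\omega_1)=e^{\lambda s}(\lambda f_1\,ds+\dot f_1\,dt)\wedge\omega_1$$
is closed and coclosed. It vanishes nowhere. Indeed $f_1>0$ for $t>0$, and $\dot f_1/A^p=\lambda f_2/B^p$ is positive at $t=0$.

\subsection{A constraint on harmonic forms.}
Given $s_0\in\R$, choose a smooth nonincreasing function $\chi(s)$, equal to $1$ near $-\infty$ and to $0$ for $s\geq s_0-1$. Put
$$\rho=-\chi'(s)e^{-2\lambda s}.$$
This function is nonnegative, compactly supported and not identically zero.

\begin{lem}\label{lem_constraint}
Let $X$ be a conical space in which a punctured neighborhood of a singular point is isometric to $\{s<s_0\}\subset\mathcal C$. Then $\la\varphi,\rho\eta\ra=0$ for every $\varphi\in\Harm^m(X)$.
\end{lem}

\begin{proof}
Let $\zeta_i=\chi e^{-\lambda s}f_i\omega_i$ for $i=1,2$, extended by zero to $X_{reg}$. These forms have degree $m-1$, so
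$$\|\zeta_i\|^2\leq C\int_{-\infty}^{s_0}e^{(2-2\lambda)s}ds,$$
which is finite because $\lambda<1$. By \eqref{eq_pm}, the terms of $d\zeta_1-*^{-1}d\zeta_2$ that do not contain $\chi'$ cancel. By \eqref{eq_star} and \eqref{eq_ode}, what remains is
$$d\zeta_1-*^{-1}d\zeta_2=\chi'e^{-\lambda s}\Big(f_1\,ds+\frac{f_2}{w}\,dt\Big)\wedge\omega_1=-\frac1\lambda\,\rho\eta.$$
For $\varphi\in\Omega^m_c(X_{reg})$, integration by parts gives
$$-\frac1\lambda\la\varphi,\rho\eta\ra=\la\delta\varphi,\zeta_1\ra+(-1)^m\int d\varphi\wedge\zeta_2.$$
Both sides are continuous for the norm \eqref{eq_norm}. By Lemma \ref{lem_domains}, the identity holds for all $\varphi\in H^m_H(X)$. Its right-hand side vanishes when $\varphi$ is closed and coclosed.
\end{proof}

\subsection{Joining the cone to Euclidean space.}
Write $z=(x,y)$ for the points of $\R^m\times\R^m$, and put $dx=dx_1\wedge\dots\wedge dx_m$ and $dy=dy_1\wedge\dots\wedge dy_m$.

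\begin{lem}\label{lem_model}
There is a smooth $\Gamma$-invariant metric $\hat g$ on $\R^{2m}\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item It is the Euclidean metric for $|z|\geq1$.
\item For some $s_0$, a punctured neighborhood of $0$ is $\Gamma$-equivariantly isometric to $\{s<s_0\}\subset\mathcal C$. Under this isometry, $\eta=m\,dx$.
\item The form $dx$ is coclosed for $\hat g$ on $\R^{2m}\setminus\{0\}$.
\item On $m$-forms, the densities $|\varphi|^2\,d\mathrm{vol}$ of $\hat g$ and of the Euclidean metric are comparable, uniformly on $\R^{2m}\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\Phi:\mathcal C\to\R^{2m}\setminus\{0\}$ by
$$\Phi(s,t,\xi_1,\xi_2)=e^{\lambda s/m}\big(f_1(t)^{1/m}\xi_1,\ f_2(t)^{1/m}\xi_2\big),\qquad \xi_1,\xi_2\in S^p.$$
This map is equivariant. It is smooth along $t=0$ and $t=\ell$ by the last assertions of Lemma \ref{lem_eigen}. It is bijective, because $f_1/f_2$ increases strictly from $0$ to $\infty$. By \eqref{eq_pm},
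$$m\,\Phi^*dx=\eta,\qquad m\,\Phi^*dy=-*\eta.$$
Since $\eta\wedge*\eta$ vanishes nowhere, $\Phi$ is a diffeomorphism. Let $g_{\mathcal C}$ be the metric of the cone, transported by $\Phi$.

Say that a metric on an open subset of $\R^{2m}$ is {\bf adapted} if $*dx=\pm dy$. This means that its matrix has two diagonal $m\times m$ blocks, with equal determinants, and no off-diagonal blocks. For an adapted metric, $dx$ is coclosed. Both $g_{\mathcal C}$ and the Euclidean metric are adapted.

Use a radial cutoff function to form a convex combination of these two metrics, equal to $g_{\mathcal C}$ for $|z|\leq1/2$ and Euclidean for $|z|\geq1$. Its matrix is block diagonal, with blocks $G_1$ and $G_2$. Multiply $G_1$ by $(\det G_2/\det G_1)^{1/m}$. This changes nothing outside the annulus $1/2<|z|<1$. The result is an invariant adapted metric $\hat g$, which satisfies (1), (2) and (3).

The map $\Phi$ turns translations of $s$ into dilations of $\R^{2m}$. Hence the conformal class of $g_{\mathcal C}$ is invariant under dilations. Property (4) follows by compactness of the unit sphere and of the annulus.
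\end{proof}

We fix $s_0$ as in (2), and we regard $\rho$ as a $\Gamma$-invariant function on $\R^{2m}\setminus\{0\}$.

\begin{lem}\label{lem_blowup}
Let $\alpha$ be a constant $m$-form on $\R^{2m}$, and let $\sigma$ be a closed $L^2$ form of degree $m$. Suppose that
\begin{equation}\label{eq_limit}
\la\alpha+\sigma,d\xi\ra_{\hat g}=0\quad\mbox{for all }\xi\in\Omega^{m-1}_c(\R^{2m}\setminus\{0\}),\qquad
\la\alpha+\sigma,\rho\,dx\ra_{\hat g}=0.
\end{equation}
Then the coefficient of $dx$ in $\alpha$ is zero.
\end{lem}

\begin{proof}
Let $\kappa$ be this coefficient. The conditions \eqref{eq_limit} are $\Gamma$-invariant, so we may average $\alpha$ and $\sigma$ over $\Gamma$. The average of $\alpha$ is $\kappa\,dx$. The average $\bar\sigma$ of $\sigma$ is closed and square integrable.

By Lemma \ref{lem_model} (3), $\la\bar\sigma,d\xi\ra_{\hat g}=0$ for all $\xi\in\Omega^{m-1}_c(\R^{2m}\setminus\{0\})$. By Lemma \ref{lem_hodge} and Lemma \ref{lem_model} (4), $\bar\sigma$ is an $L^2$ limit of such forms $d\xi$. Thus $\bar\sigma=0$. The second condition now reads $\kappa\la dx,\rho\,dx\ra_{\hat g}=0$, whence $\kappa=0$.
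\end{proof}

\section{Failure of the Hodge theorem}\label{sect_main}

\begin{thm}\label{thm_main}
Let $M$ be a closed connected smooth manifold of dimension $2m\geq6$. There is a conical space $X$, homeomorphic to $M$ and with $b_m(M)$ singular points, such that
$$H^m_{dR}(X)\simeq H^m(M;\R)\qquad\mbox{and}\qquad\Harm^m(X)=0.$$
In particular, $X$ is a noncollapsed $\RCD(K,2m)$ space for some $K\in\R$.
\end{thm}

\begin{proof}
Choose a smooth metric $g_0$ on $M$ which is flat on some ball $V$. Let $\HH_0$ be its space of harmonic $m$-forms, and let $\beta=\dim\HH_0=b_m(M)$. We may assume $\beta\geq1$.

{\it The singular points.} By unique continuation \cite{aks}, a nonzero element of $\HH_0$ does not vanish identically on $V$. We can therefore find distinct points $q_1,\dots,q_\beta\in V$, and isometric coordinates $(x,y)$ centered at each of them, with this property:
\begin{equation}\label{eq_separate}
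\mbox{if $\psi\in\HH_0$ and the coefficient of $dx$ in $\psi(q_i)$ is zero for all $i$, then $\psi=0$.}
\end{equation}
Indeed, suppose that $\psi\neq0$ satisfies the conditions given by the points already chosen. Take a new point of $V$ where $\psi$ does not vanish, and order the coordinates there so that the coefficient of $dx$ is not zero. Each such step lowers the dimension of the space of solutions by one.

Put $P=\{q_1,\dots,q_\beta\}$. Choose $r_0>0$ so that the coordinate balls $|z|<r_0$ are disjoint. For $\ep<r_0$, let $g_\ep$ be the metric on $M\setminus P$ whose matrix is $\hat g(z/\ep)$ in each of these balls, and which equals $g_0$ elsewhere. It differs from $g_0$ only in the balls $|z|<\ep$. Near each $q_i$ it is a cone over $L$, so its Ricci curvature is bounded below on $M\setminus P$. Its completion $X_\ep$ is a conical space homeomorphic to $M$.

By Lemma \ref{lem_model} (4), the norms $\|\cdot\|_\ep$ and $\|\cdot\|_0$ that $g_\ep$ and $g_0$ define on $m$-forms are equivalent, with constants independent of $\ep$.

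{\it The cohomology.} Let $Z$ be the space of $L^2$ forms of degree $m$ which are closed on $M\setminus P$. Let $E$ be the $L^2$ closure of $d\Omega^{m-1}_c(M\setminus P)$. These spaces do not depend on $\ep$. By Lemma \ref{lem_hodge},
\begin{equation}\label{eq_Z}
Z=\HH_0\oplus E,
\end{equation}
and the sum is orthogonal for $g_0$.

By Lemma \ref{lem_domains}, $E$ is the closure of $dH^{m-1}_d(X_\ep)$, and it is contained in $H^m_d(X_\ep)$. By the Poincar\'e lemma, an element of $\HH_0$ differs from a smooth closed form vanishing near $P$ by the differential of a smooth form on $M$. This differential lies in $E$ by Lemma \ref{lem_points}. So $Z$ is exactly the space of closed forms of $H^m_d(X_\ep)$, and
$$H^m_{dR}(X_\ep)=Z/E\simeq\HH_0\simeq H^m(M;\R).$$

{\it An estimate.} Let $\varphi\in\Harm^m(X_\ep)$, and write $\varphi=\psi+e$ according to \eqref{eq_Z}. We have $\la\varphi,e\ra_\ep=0$, since $\varphi$ is coclosed for $g_\ep$, and $\la\psi,e\ra_0=0$. Therefore
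$$\|e\|_\ep^2=-\la\psi,e\ra_\ep=\la\psi,e\ra_0-\la\psi,e\ra_\ep.$$
The last difference is an integral over the balls $|z|<\ep$, whose $g_0$-volume is $O(\ep^{2m})$. All norms on $\HH_0$ are equivalent, so
\begin{equation}\label{eq_estimate}
\|e\|_0\leq C\ep^m\|\psi\|_0,
\end{equation}
with $C$ independent of $\ep$. In particular, $\psi\neq0$ if $\varphi\neq0$.

{\it Vanishing.} We claim that $\Harm^m(X_\ep)=0$ for all small $\ep$. If not, there are nonzero forms $\varphi_\ep=\psi_\ep+e_\ep$ in $\Harm^m(X_\ep)$ along a sequence $\ep\to0$. Normalize them by $\|\psi_\ep\|_0=1$. After passing to a subsequence, $\psi_\ep$ converges smoothly to some $\psi\in\HH_0$ of norm $1$.

Fix $i$, and let $D_\ep(z)=\ep z$ in the coordinates at $q_i$. On the ball $|z|<r_0/\ep$ we have $D_\ep^*g_\ep=\ep^2\hat g$. The forms $\ep^{-m}D_\ep^*\psi_\ep$ converge, uniformly on compact sets, to the constant form $\alpha=\psi(q_i)$. The forms $\ep^{-m}D_\ep^*e_\ep$ are closed, and they are bounded in $L^2$ by \eqref{eq_estimate} and conformal invariance. Extend them by zero. A subsequence converges weakly in $L^2(\R^{2m})$ to a closed form $\sigma$.

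The form $\ep^{-m}D_\ep^*\varphi_\ep$ is coclosed for $\hat g$ away from $0$. It is orthogonal to $\rho\,dx$ by Lemma \ref{lem_constraint}, applied to $X_\ep$ with the metric $\ep^{-2}g_\ep$. Both statements are tested against compactly supported forms, so they pass to the limit. Thus $\alpha+\sigma$ satisfies \eqref{eq_limit}, and by Lemma \ref{lem_blowup} the coefficient of $dx$ in $\psi(q_i)$ is zero.

This holds for every $i$, so $\psi=0$ by \eqref{eq_separate}. This contradiction proves the claim, and we take $X=X_\ep$ with $\ep$ small.
\end{proof}

\subsection{Alexandrov spaces.}
If we do not ask for a manifold, the small eigenvalue can be replaced by a middle cohomology class of the link.

\begin{thm}\label{thm_susp}
Let $(Q,g_Q)$ be a closed connected Riemannian manifold of dimension $2j$, with $\Ric\geq 2j-1$ and $b_j(Q)\neq0$. Let $X$ be its spherical suspension, the completion of $(0,\pi)\times Q$ for the metric $dr^2+\sin^2r\,g_Q$. Then
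$$H^{j+1}_{dR}(X)\neq0\qquad\mbox{and}\qquad\Harm^{j+1}(X)=0.$$
\end{thm}

\begin{proof}
We have $\Ric\geq2j$ on $X_{reg}$, so $X$ is a conical space. Write a $(j+1)$-form as $\varphi=\varphi_0(r)+dr\wedge\varphi_1(r)$, where $\varphi_0(r)$ and $\varphi_1(r)$ are forms on $Q$. Then
\begin{equation}\label{eq_susp}
\|\varphi\|^2=\int_0^\pi\Big(\frac{\|\varphi_0(r)\|_Q^2}{\sin^2r}+\|\varphi_1(r)\|_Q^2\Big)dr.
\end{equation}

Let $\omega\neq0$ be a harmonic $j$-form on $Q$. The form $dr\wedge\omega$ is square integrable. It is coclosed, since its Hodge star is locally $\pm*_Q\omega$. It is the $L^2$ limit of closed forms $\chi_\ep(r)\,dr\wedge\omega$ with compact support. By Lemma \ref{lem_domains} it lies in $\HH^{j+1}(X)$, so $H^{j+1}_{dR}(X)\neq0$.

Now let $\varphi\in\Harm^{j+1}(X)$. It is smooth on $X_{reg}$. As it is closed, $d_Q\varphi_0=0$ and $\partial_r\varphi_0=d_Q\varphi_1$. The harmonic part of $\varphi_0(r)$ is therefore independent of $r$, and it is zero by \eqref{eq_susp}. Write $\varphi_0(\pi/2)=d_Q\gamma$ and put
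$$\zeta=\gamma+\int_{\pi/2}^r\varphi_1(r')\,dr'.$$
Then $d\zeta=\varphi$, and $\|\zeta\|^2=\int_0^\pi\|\zeta(r)\|_Q^2\,dr$ is finite. The identity $\la\varphi',d\zeta\ra=\la\delta\varphi',\zeta\ra$ holds for $\varphi'\in\Omega^{j+1}_c(X_{reg})$. By Lemma \ref{lem_domains} it holds for all $\varphi'\in H^{j+1}_H(X)$. Taking $\varphi'=\varphi$ gives $\|\varphi\|^2=0$.
\end{proof}

\begin{cor}\label{cor_degrees}
The Hodge theorem fails in degree $k$, and the inclusion \eqref{eq_incl} is strict,
\begin{enumerate}
\item on some compact $n$-dimensional Alexandrov space of nonnegative curvature without boundary, if $3\leq k\leq n-2$;
\item on some noncollapsed $\RCD(K,n)$ space homeomorphic to a closed manifold, if $3\leq k\leq n-3$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $Q=\mathbb{CP}^2$ with sectional curvature at least $1$. Its spherical suspension is an Alexandrov space of curvature at least $1$, and the product of this suspension with a flat torus has nonnegative curvature \cite{bgp}. Apply Theorem \ref{thm_susp} and Lemma \ref{lem_product}, with a torus of dimension $n-5$. For (2), apply Theorem \ref{thm_main} to $S^3\times S^3$, and then Lemma \ref{lem_product} with a torus of dimension $n-6$.
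\end{proof}

\subsection{Some concluding remarks and an example.}
\begin{enumerate}
\item The counterexamples do not affect the definition of $H^k_{dR}(X)$. They show that its harmonic representatives must be sought in $H^k_d(X)\cap D^k(\delta)$, and that test forms need not approximate them in $d$ and $\delta$ simultaneously.

\item By Theorem \ref{thm_main}, the dimension of $\Harm^m$ is not a topological invariant of noncollapsed $\RCD$ spaces, even among manifolds. It is $b_m(M)$ for a smooth metric on $M$ and zero for the metric of the theorem.

\item Proposition \ref{pro_low} and Corollary \ref{cor_degrees} decide in which degrees the Hodge theorem holds on all compact $\RCD(K,N)$ spaces, except for $k=2$. Our constructions do not reach this degree: Lemma \ref{lem_link} needs $p\geq2$, and $j=1$ is excluded in Theorem \ref{thm_susp} by Bochner's theorem. We also make no claim that the spaces of Theorem \ref{thm_main} are limits of smooth manifolds with a uniform lower bound on the Ricci curvature.
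\end{enumerate}

\begin{exa}
The failure does occur on such limits. Let $Q=S^2\times S^2$, with the Einstein metric normalized by $\Ric=3$. B\"ohm \cite{b} constructed Einstein metrics on $S^5$ with $\Ric=4$ that converge, in the Gromov--Hausdorff sense, to the spherical suspension $X$ of $Q$. By Theorem \ref{thm_susp}, $H^3_{dR}(X)\neq0$ while $\Harm^3(X)=0$. So the Hodge theorem fails on a noncollapsed limit of Einstein manifolds.
\end{exa}

\section{Appendix: two facts on closed forms}

Here $M$ is either a closed Riemannian manifold or Euclidean space, of dimension $n\geq3$, and $P\subset M$ is finite. All norms are those of the smooth metric.

\subsection{Removing points.}

\begin{lem}\label{lem_points}
An $L^2$ form which is closed on $M\setminus P$ is closed on $M$. The spaces $d\Omega^{k-1}_c(M\setminus P)$ and $d\Omega^{k-1}_c(M)$ have the same closure in $L^2$.
\end{lem}

\begin{proof}
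Take smooth cutoff functions $\chi_\ep$ vanishing near $P$, as in the proof of Lemma \ref{lem_domains}, so that $\|d\chi_\ep\|\to0$. For a smooth compactly supported form $\xi$, we get $d(\chi_\ep\xi)\to d\xi$ and $\delta(\chi_\ep\xi)\to\delta\xi$ in $L^2$. The first limit gives the second assertion. If $\varphi$ is closed on $M\setminus P$, then $\la\varphi,\delta(\chi_\ep\xi)\ra=0$, and the second limit gives $\la\varphi,\delta\xi\ra=0$.
\end{proof}

\subsection{The Hodge decomposition.}

\begin{lem}\label{lem_hodge}
Let $E$ be the $L^2$ closure of $d\Omega^{k-1}_c(M\setminus P)$, and let $Z$ be the space of $L^2$ forms of degree $k$ which are closed on $M\setminus P$. If $M$ is closed, then $Z$ is the orthogonal sum of $E$ and the smooth harmonic $k$-forms of $M$. If $M=\R^n$, then $Z=E$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_points}, the orthogonal complement of $E$ in $Z$ consists of the $L^2$ forms which are closed and coclosed on all of $M$. They are smooth by elliptic regularity. On $\R^n$ their coefficients are square integrable harmonic functions, hence zero.
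\end{proof}

\end{document}
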